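\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Diagonalization of the Toda flow by intersecting cosets]
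{Diagonalization of the Toda flow on regular semisimple orbits by intersecting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mart\'inez Torres and Tomei: a regular
semisimple adjoint orbit of a complex semisimple Lie algebra is covered by dense
charts in which the non-periodic Toda vector field is linear and diagonal. For an
Iwasawa factorization $\rG=\rK\rU$, a coset of $\rK$ and a coset of $\rU$ have
exactly one common point. Intersecting cosets produces the charts, and one
differentiation of the common point produces the Toda equation.
\end{abstract}

\maketitle

\section{Introduction}

The non-periodic Toda lattice \cite{T} describes finitely many particles on a
line with exponential interaction between neighbors. Flaschka \cite{F} rewrote
its equations of motion as a Lax pair for Jacobi matrices, and Moser \cite{Mo}
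solved them in terms of spectral data. The Lax pair is meaningful for every
traceless complex matrix. It reads
\begin{equation}\label{eq:Toda}
X'=[X,\pi_\fk X],
\end{equation}
where $\pi_\fk$ projects onto the skew-Hermitian matrices along the upper
triangular matrices with real diagonal. Solutions stay in a conjugacy class, and
one may ask for coordinates on the class that do for \eqref{eq:Toda} what Moser's
do for Jacobi matrices. For simple spectrum, such coordinates were found by
Mart\'inez Torres and Tomei \cite{MT2}, in the generality of complex semisimple
Lie algebras. The purpose of this note is to give a simpler proof of their main
theorem.

\medskip

Let $\rG$ be a connected complex semisimple Lie group with Lie algebra $\fg$. Fix
an anti-holomorphic Cartan involution $\theta$ with fixed group $\rK$, a maximal
abelian subalgebra $\fa$ of $i\fk$, and an ordering of the roots. Let $\fn$ and
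$\fl$ be the sums of the positive and of the negative root spaces, and set
\[
\fh=i\fa\oplus\fa,\qquad \fu=\fa\oplus\fn .
\]
Then $\fh$ is a Cartan subalgebra and $\fg=\fk\oplus\fu$. With $\pi_\fk$ the
projection onto $\fk$ along $\fu$, formula \eqref{eq:Toda} defines the Toda vector
field of $\fg$, which is tangent to the adjoint orbits. An orbit is regular
semisimple if it contains an element of $\fh$ at which no root vanishes.

\begin{theorem}[{\cite[Theorem 1]{MT2}}]\label{thm:main}
Let $\cO\subset\fg$ be a regular semisimple adjoint orbit. For
$\Lambda\in\cO\cap\fh$, write $\Lambda=S+R$ with $S\in i\fa$ and $R\in\fa$. There
is a real analytic diffeomorphism
\[
\psi:\fl\times\fl\longrightarrow\cU_\Lambda,\qquad \psi(0,0)=\Lambda,
\]
onto an open dense subset $\cU_\Lambda\subset\cO$, that carries the complete
linear vector field
\begin{equation}\label{eq:linear}
(Y',Z')=([Y,S],[Z,-R])
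\end{equation}
to the Toda vector field. The finitely many sets $\cU_\Lambda$,
$\Lambda\in\cO\cap\fh$, cover $\cO$.
\end{theorem}

The field \eqref{eq:linear} is diagonal. On the complex line of a negative root
$\alpha$ it is
\[
Y_\alpha'=-\alpha(S)\,Y_\alpha,\qquad Z_\alpha'=\alpha(R)\,Z_\alpha,
\]
with $\alpha(S)$ imaginary and $\alpha(R)$ real. For $\fg=\fsl_\C$, the variables
$Y$ and $Z$ are strictly lower triangular matrices, $S=i\Im\Lambda$ and
$R=\Re\Lambda$. Each entry of $Y$ rotates and each entry of $Z$ is rescaled.

\medskip

The chart $\psi$ is quickly described. Let $\rU$ be the connected subgroup with
Lie algebra $\fu$. Then
\[
\psi(Y,Z)=g^{-1}\Lambda g,\qquad\text{where}\quad \{g\}=e^Y\rK\cap e^Z\rU .
\]
Under the flow of \eqref{eq:linear}, the first coset is translated by $e^{-tS}$
and the second by $e^{tR}$. This gives two expressions for the velocity of $g$,
and comparing them yields \eqref{eq:Toda}.

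\medskip

Charts of this kind originate in the work of Leite, Saldanha and Tomei on
tridiagonal matrices \cite{LST}. They were extended to manifolds of full flags in
\cite{MT1}, and to real matrices with real simple spectrum in \cite{LMST}, where
the pair of variables $(Y,Z)$ appears. Symmetric matrices with repeated
eigenvalues are treated in \cite{MT3}. As far as we know, the only earlier proof
of Theorem \ref{thm:main} is the one in \cite{MT2}. That paper also contains
extensions to real forms, which we do not revisit.

The proof in \cite{MT2} constructs two auxiliary submanifolds of $\rK$ and $\rU$,
identifies the affine space $\Lambda+\fl$ with a unipotent orbit, and obtains the
coordinates from two rulings of $\cU_\Lambda$ by copies of that space. It then
inserts the coordinates in Symes' formula for the trajectories and refactors the
result twice, once for each variable. None of these steps is needed here. We use
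only the textbook facts listed in Section \ref{ssec:factorizations}, and a single
argument covers every $\fg$.

The charts themselves are not new. Up to a reparametrization of $\fl$, our
definition of $\psi$ is the formula that \cite[Corollary 2]{MT2} derives for the
inverse of its coordinates (see Remark \ref{rem:comparison}). The link between
the two variables and the groups $\rK$ and $\rU$ is also pointed out there, and
the covering argument is the same as theirs. Regarding an element of
$\rG=\rK\rU$ as a pair of cosets is familiar from the theory of dressing actions,
and the differentiation in Lemma \ref{lem:flow} is modeled on the classical
solution of Lax equations by factorization \cite{Sy,STS}. Our contribution is the
observation that, once the chart is read as an intersection of cosets, both its
invertibility and its linearizing property can be checked directly.

\section{Regular orbits of complex semisimple Lie groups}\label{sec:proof}

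In this section we prove Theorem \ref{thm:main}. The statement depends only on
$\fg$, so we take $\rG$ to be a matrix group, for instance the adjoint group. We
write $x^h=hxh^{-1}$. All diffeomorphisms are real analytic.

\subsection{Factorizations and coordinates on adjoint orbits}
\label{ssec:factorizations}

Let $\rT,\rA,\rH,\rN,\rL$ be the connected subgroups with Lie algebras
$i\fa,\fa,\fh,\fn,\fl$, so that $\rU=\rA\rN$. Let $\rW$ be a finite set of
representatives of the Weyl group in the normalizer of $\fh$. We rely on the
following standard facts.

\begin{enumerate}[(a)]
\item The abelian group $\rH$ is the direct product of $\rT\subset\rK$ and
$\rA\subset\rU$. It normalizes $\rL$, and $\exp:\fl\to\rL$ is a diffeomorphism.
\item (Iwasawa factorization.) The product maps $\rK\times\rU\to\rG$ and
$\rL\times\rA\times\rK\to\rG$ are diffeomorphisms.
\item (Bruhat cover.) The product map $\rL\times\rT\times\rU\to\rG$ is a
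diffeomorphism onto an open dense subset $\Omega=\rL\rH\rN$, and
$\rG=\bigcup_{w\in\rW}w\Omega$.
\item If $\cO$ is regular semisimple, then $\cO\cap\fh$ is a Weyl group orbit,
hence finite. Each $\Lambda\in\cO\cap\fh$ has centralizer $\rH$, so
$g\mapsto g^{-1}\Lambda g$ induces a diffeomorphism $\rH\backslash\rG\to\cO$.
\end{enumerate}

For (a) and (b) see \cite[Chapter VI]{Kn}. The second factorization in (b) comes
from $\rG=\rK\rA\rN$ by applying $\theta$ and inverting. For (c) see
\cite[Section 28]{Hu}. The cover follows from the Bruhat decomposition
$\rG=\bigcup_w\rL w\rH\rN$ and the inclusion $w^{-1}\rL w\subset\rL\rN$. For (d)
see \cite[Chapter 2]{CM}.

\medskip

Let $y,z\in\rG$. For $k\in\rK$ and $u\in\rU$, the equation $yk=zu$ says that
$y^{-1}z=ku^{-1}$. By (b) it has exactly one solution, which depends analytically
on $(y,z)$. Thus the cosets $y\rK$ and $z\rU$ have a single common point, which
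we denote by $y*z$:
\[
y\rK\cap z\rU=\{y*z\}.
\]

\begin{lemma}\label{lem:chart}
The map $(h,y,z)\mapsto h\,(y*z)$ is a diffeomorphism from
$\rH\times\rL\times\rL$ onto $\Omega$.
\end{lemma}

\begin{proof}
Write $h=ma$ with $m\in\rT$ and $a\in\rA$. Since $m\in\rK$ and $a\in\rU$, we have
$hy\rK=y^ha\rK$ and $hz\rU=z^hm\rU$. Therefore
\[
h\,(y*z)=(y^ha)*(z^hm).
\]
By (a), $(h,y,z)\mapsto(y^h,a,z^h,m)$ is a diffeomorphism onto
$\rL\times\rA\times\rL\times\rT$. It remains to show that the analytic map
\[
\rL\times\rA\times\rL\times\rT\longrightarrow\Omega,\qquad
(y_1,a,z_1,m)\longmapsto(y_1a)*(z_1m)
\]
has an analytic inverse. The equality $g=(y_1a)*(z_1m)$ means that
\[
g=y_1ak=z_1mu\qquad\text{for some } k\in\rK,\ u\in\rU .
\]
These are the factorizations of $g$ in $\rL\rA\rK$ and in $\rL\rT\rU$. By (b) and
(c), for every $g\in\Omega$ they exist, are unique, and depend analytically
on~$g$.
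\end{proof}

Now fix $\Lambda\in\cO\cap\fh$ and define
\begin{equation}\label{eq:psi}
\psi:\fl\times\fl\to\cO,\qquad \psi(Y,Z)=g^{-1}\Lambda g,\qquad g=e^Y*e^Z .
\end{equation}

\subsection{The Toda vector field in coordinates}

Recall that $\Lambda=S+R$, with $S\in i\fa\subset\fk$ and $R\in\fa\subset\fu$.

\begin{lemma}\label{lem:flow}
The map $\psi$ sends every trajectory of \eqref{eq:linear} to a solution of
\eqref{eq:Toda}.
\end{lemma}

\begin{proof}
Let $(Y(t),Z(t))$ be a trajectory of \eqref{eq:linear}, and put $y=e^{Y(0)}$,
$z=e^{Z(0)}$. Then
\[
e^{Y(t)}=e^{-tS}y\,e^{tS},\qquad e^{Z(t)}=e^{tR}z\,e^{-tR}.
\]
Because $e^{tS}\in\rK$ and $e^{-tR}\in\rU$, the analytic curve
$g=e^{Y(t)}*e^{Z(t)}$ can be written as
\begin{equation}\label{eq:two}
g=e^{-tS}y\,k=e^{tR}z\,u,
\end{equation}
with analytic curves $k=k(t)$ in $\rK$ and $u=u(t)$ in $\rU$. Differentiating both
expressions gives
\[
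g^{-1}g'=-g^{-1}Sg+k^{-1}k'=g^{-1}Rg+u^{-1}u'.
\]
Hence the curve $X=\psi(Y(t),Z(t))=g^{-1}(S+R)g$ satisfies
\[
X=k^{-1}k'-u^{-1}u',\qquad\text{so that}\qquad \pi_\fk X=k^{-1}k'.
\]
Since $S$ commutes with $\Lambda$, \eqref{eq:two} also gives
$X=k^{-1}(y^{-1}\Lambda y)k$. Thus
\[
X'=[X,k^{-1}k']=[X,\pi_\fk X].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The diffeomorphism of Lemma \ref{lem:chart} commutes with left multiplication by
$\rH$, acting on the first factor of $\rH\times\rL\times\rL$ and on $\Omega$. It
therefore descends to a diffeomorphism $\rL\times\rL\to\rH\backslash\Omega$. By
(a) and (d), $\psi$ is then a diffeomorphism onto
\[
\cU_\Lambda=\{g^{-1}\Lambda g\mid g\in\Omega\},
\]
which is open and dense in $\cO$ because $\Omega$ is open and dense in $\rG$. We
have $\psi(0,0)=\Lambda$, as $\rK\cap\rU$ is trivial. By Lemma \ref{lem:flow},
$\psi$ carries \eqref{eq:linear} to the Toda vector field.

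Finally, let $X=g^{-1}\Lambda g$ be any point of $\cO$. By (c), $g=wg_1$ with
$w\in\rW$ and $g_1\in\Omega$. Then $\Lambda_1=w^{-1}\Lambda w$ belongs to the
finite set $\cO\cap\fh$, and $X=g_1^{-1}\Lambda_1g_1\in\cU_{\Lambda_1}$.
\end{proof}

\begin{remark}
As in \cite{MT2}, $\Lambda$ is the only point of $\fh$ in $\cU_\Lambda$. Indeed,
$\rT$ normalizes $\rK$ and $\rU$ and centralizes $\Lambda$, so
$\psi(Y^m,Z^m)=\psi(Y,Z)^m$ for $m\in\rT$. The points of $\fh$ are fixed by
$\rT$, and the origin is the only fixed point of $\rT$ in $\fl\times\fl$.
\end{remark}

\begin{remark}\label{rem:comparison}
Put $y=e^Y$, $z=e^Z$ and $y^{-1}z=ku^{-1}$. Then
\[
\psi(Y,Z)=k^{-1}(y^{-1}\Lambda y)k=u^{-1}(z^{-1}\Lambda z)u .
\]
Comparison with \cite[Corollary 2]{MT2} shows that the variables of that paper
are $y^{-1}\Lambda y$ and $z^{-1}\Lambda z$, on the same domain $\cU_\Lambda$.
They differ from ours by the map $Y\mapsto e^{-Y}\Lambda e^Y-\Lambda$ of $\fl$,
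applied to each factor. This map commutes with conjugation by $\rH$, which is why
both sets of variables obey \eqref{eq:linear}.
\end{remark}

\section{The case of complex matrices with simple spectrum}\label{sec:matrices}

In this section we illustrate the construction for $\rG=\SL_\C$. Nothing here is
used in the proof of Theorem \ref{thm:main}.

The group $\rK$ is the special unitary group, $\rU$ consists of the upper
triangular matrices with positive diagonal, and $\rL$ of the lower triangular
matrices with unit diagonal. Fact (b) is the Gram--Schmidt process, applied to
columns and to rows. Fact (c) is Gaussian elimination with pivoting, and $\Omega$
is the set of matrices whose leading principal minors are nonzero.

Write $X=g^{-1}\Lambda g$, so that the rows of $g$ are left eigenvectors of $X$.
Then $X\in\cU_\Lambda$ exactly when $g\in\Omega$. In that case, Lemma
\ref{lem:chart} says that the rows can be rescaled in a unique way so that
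$g\in\rL\rK\cap\rL\rU$. In terms of entries, this asks that the leading principal
minors of $gg^*$ equal $1$ and that those of $g$ be positive. The first
requirement fixes the lengths of the rows and the second fixes their phases. The
coordinates of $X$ are then read from a Cholesky and an $\rL\rU$ factorization,
\[
gg^*=e^Y(e^Y)^*,\qquad g=e^Zu,\quad u\in\rU .
\]

\begin{example}
For $2\times2$ matrices, let
\[
\Lambda=\begin{pmatrix}\lambda&0\\0&-\lambda\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\ \eta&0\end{pmatrix},\qquad
Z=\begin{pmatrix}0&0\\ \zeta&0\end{pmatrix},
\]
with $\lambda\neq0$, and set $s=\zeta-\eta$. Applying Gram--Schmidt to
$e^{-Y}e^Z$ gives
\[
e^Y*e^Z=\frac{1}{\sqrt{1+|s|^2}}
\begin{pmatrix}1&-\bar s\\ \zeta&1-\eta\bar s\end{pmatrix},
\]
and therefore
\[
\psi(Y,Z)=\frac{\lambda}{1+|s|^2}
\begin{pmatrix}
1-(\eta+\zeta)\bar s&-2\bar s\,(1-\eta\bar s)\\
-2\zeta&(\eta+\zeta)\bar s-1
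\end{pmatrix}.
\]
In this chart the Toda equation is $\eta'=2i(\Im\lambda)\,\eta$,
$\zeta'=-2(\Re\lambda)\,\zeta$.
\end{example}

\begin{remark}
The diagonalization of the Toda hierarchy noted in \cite{MT2} also follows. Given
a polynomial $f$, let $S+R$ be the traceless part of $f(\Lambda)$, with
$S\in i\fa$ and $R\in\fa$. The computation in Lemma \ref{lem:flow} now shows that
$k^{-1}k'-u^{-1}u'=g^{-1}(S+R)g$, which is the traceless part $f_0(X)$ of $f(X)$.
Hence the same chart $\psi$ carries \eqref{eq:linear} to
$X'=[X,\pi_\fk f_0(X)]$.
\end{remark}

\end{document}
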